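\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\demph}[1]{{\sl #1}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\frakL}{{\mathfrak L}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{span}

\title{Generalized Wronski maps and adjacent subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Huang, Sottile, and Zelenko showed that a non-trivial automorphism of a Grassmannian which preserves the
 fibers of a generalized Wronski map is a Lagrangian involution, and that the center of projection contains
 its $(-1)$-eigenspace.
 We give a short proof that uses no representation theory.
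 It rests on the observation that two subspaces which meet in codimension one never lie in the same fiber.
\end{abstract}

\maketitle

\section*{Introduction}

The Wronskian of a space of functions and the pole placement map of a linear system are both linear in
Pl\"ucker coordinates.
They are examples of generalized Wronski maps, which are linear projections of a Grassmannian $\Gr_mV$.
For a self-adjoint differential operator or a symmetric system, $V$ is symplectic of dimension $2m$, and the
map takes the same value on an $m$-plane and on its skew-orthogonal complement.
Huang, Sottile, and Zelenko~\cite[Thm.~1.6]{HSZ} proved that no other symmetry is possible when the center of
projection misses the Grassmannian: a non-trivial automorphism of finite order that preserves the fibers is
such a Lagrangian involution, and its $(-1)$-eigenspace lies in the center.

Their proof starts from Chow's description~\cite{Chow} of the automorphisms of $\Gr_mV$.
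It shows that the center contains all but one of the eigenspaces of the automorphism on $\wedge^mV$, and then
determines which eigenspaces meet the Grassmannian.
This uses the decomposition of $\wedge^mV$ into irreducible representations of the symplectic group, a
computation of the sign of the involution on every summand, and the decomposition of $\wedge^mV$ under the
special orthogonal group.

We work instead with subspaces of $V$.
Two $m$-planes that meet in codimension one are joined by a line lying on the Grassmannian.
This line misses the center, so the two planes have different images.
That fact alone rules out linear automorphisms and symmetric forms, and together with the value of the
Lagrangian involution on a single tensor it gives the statement about the center.
No eigenspace is computed, and the hypothesis of finite order is not used.
Beyond linear algebra, the proof needs only Chow's theorem.

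Three steps are kept from~\cite{HSZ}: the appeal to Chow's theorem, squaring the automorphism to see that a
bilinear form is symmetric or alternating, and the use of a Lagrangian tensor to settle a sign.
The description of lines on the Grassmannian is classical and is central to~\cite{Chow}.
Huang, Petroulakis, Sottile, and Zelenko~\cite[Sect.~3]{HPSZ} study projections of $\Gr_3\CC^6$ through the
secant lines that meet the center, setting aside those that lie on the Grassmannian.
Automorphisms that send no point to a collinear point are also studied in incidence geometry.
Neyt, Parkinson, and Van Maldeghem~\cite[Thm.~2.1]{NPV} treat a condition of this kind for point-hyperplane
flags, and symplectic polarities occur in their classification.
The principle behind our Lemma~\ref{L:linear}, that an invariant set of pairwise collinear points is then fixed
pointwise, appears in their proof.

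Section~\ref{S:main} contains the complete proof of the main result, Theorem~\ref{Th:main}.
In Section~\ref{S:degree} we recover its converse and the description of maps of degree two, which are also
due to~\cite{HSZ}.

\section{Projections and automorphisms}\label{S:main}

Throughout, $V$ is a complex vector space of dimension $n$, and $1\leq m<n$.

\subsection{Projections and adjacent subspaces}

The Grassmannian $\Gr_mV$ of $m$-planes in $V$ lies in $\PP(\wedge^mV)$, where the plane with basis
$v_1,\dotsc,v_m$ is \demph{represented} by $v_1\wedge\dotsb\wedge v_m$.
These nonzero tensors are called \demph{decomposable}.
Fix a linear subspace $Z\subset\wedge^mV$ with $\PP(Z)\cap\Gr_mV=\emptyset$, so that the quotient map
$q\colon\wedge^mV\to(\wedge^mV)/Z$ is nonzero on every decomposable tensor.
Then $q$ induces the \demph{generalized Wronski map}
\[
   \pi_Z\ \colon\ \Gr_mV\ \longrightarrow\ \PP((\wedge^mV)/Z)\,.
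\]
An automorphism $\varphi$ of $\Gr_mV$ \demph{preserves the fibers} of $\pi_Z$ if $\pi_Z\circ\varphi=\pi_Z$.

Two distinct $m$-planes are \demph{adjacent} if they contain a common $(m{-}1)$-plane or, equivalently, lie in
a common $(m{+}1)$-plane.

\begin{lemma}\label{L:adjacent}
 If $\alpha$ and $\beta$ represent adjacent $m$-planes, then $\alpha+\beta$ is decomposable and
 $q(\alpha),q(\beta)$ are linearly independent.
 In particular, no fiber of $\pi_Z$ contains two adjacent planes.
\end{lemma}

\begin{proof}
 Write $\alpha=\gamma\wedge u$ and $\beta=\gamma\wedge v$, where $\gamma$ represents the common
 $(m{-}1)$-plane and $u,v$ are independent modulo that plane.
 For $(s,t)\neq(0,0)$, the tensor $s\alpha+t\beta=\gamma\wedge(su+tv)$ is decomposable, so $q$ does not vanish
 on it.
\end{proof}

\begin{lemma}\label{L:scalar}
 Let $T$ be a linear endomorphism of $\wedge^mV$ such that $q(T\alpha)$ is a multiple of $q(\alpha)$ for every
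 decomposable $\alpha$.
 Then $q\circ T=cq$ for some $c\in\CC$.
\end{lemma}

\begin{proof}
 Write $q(T\alpha)=c(\alpha)q(\alpha)$.
 If $\alpha$ and $\beta$ represent adjacent planes, then
\[
   c(\alpha)q(\alpha)+c(\beta)q(\beta)\ =\ c(\alpha+\beta)\bigl(q(\alpha)+q(\beta)\bigr)\,,
\]
 and so $c(\alpha)=c(\beta)$, by Lemma~\ref{L:adjacent}.
 Given a basis of $V$, one passes between any two monomials in the induced basis of $\wedge^mV$ by exchanging
 one factor at a time.
 Thus $c$ is constant on a basis of $\wedge^mV$.
\end{proof}

\subsection{Automorphisms and bilinear forms}

For a nondegenerate bilinear form $b$ on $V$ and a subspace $H\subset V$, set
\[
   H^b\ :=\ \{v\in V\mid b(v,h)=0\ \text{ for all }h\in H\}\,.
\]
This has dimension $n-\dim H$.

\begin{proposition}[Chow~\cite{Chow}; see also~\cite{Cowen}]\label{P:Chow}
 Let $\varphi$ be an automorphism of the variety $\Gr_mV$.
 Either $\varphi$ is the map $H\mapsto gH$ for some $g\in\GL(V)$, or $n=2m$ and $\varphi$ is the map
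 $H\mapsto H^b$ for some nondegenerate bilinear form $b$ on $V$.
\end{proposition}

\subsection{The Lagrangian involution}

Suppose that $n=2m$ and that $\omega$ is a symplectic form on $V$.
Choose a basis $e_1,\dotsc,e_m,f_1,\dotsc,f_m$ in which $\omega=\sum_j e_j^*\wedge f_j^*$, and take the volume
form
\[
   \Omega\ :=\ (-1)^{\binom{m}{2}}\tfrac{1}{m!}\wedge^m\omega
         \ =\ e_1^*\wedge\dotsb\wedge e_m^*\wedge f_1^*\wedge\dotsb\wedge f_m^*\,.
\]
The rule $\langle u_1\wedge\dotsb\wedge u_m,\,v_1\wedge\dotsb\wedge v_m\rangle:=\det(\omega(u_j,v_k))$ defines
a nondegenerate pairing on $\wedge^mV$.
The \demph{Lagrangian involution} is the linear map $\frakL$ on $\wedge^mV$ given by
\begin{equation}\label{Eq:L}
   \langle\frakL\alpha,\beta\rangle\ =\ \Omega(\alpha\wedge\beta)
   \qquad\text{for all }\alpha,\beta\in\wedge^mV\,.
\end{equation}
This is the map of~\cite[Sect.~1.3]{HSZ}, with the same sign convention.

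\begin{lemma}\label{L:Lagrangian}
 The map $\frakL$ induces $H\mapsto H^\omega$ on $\Gr_mV$, and it fixes $e:=e_1\wedge\dotsb\wedge e_m$.
\end{lemma}

\begin{proof}
 Let $\alpha$ represent $H$ and $\alpha'$ represent $H^\omega$.
 The nonzero linear forms $\beta\mapsto\Omega(\alpha\wedge\beta)$ and $\beta\mapsto\langle\alpha',\beta\rangle$
 vanish on every product $v_1\wedge\dotsb\wedge v_m$ with a factor in $H$.
 Both therefore factor through the one-dimensional space $\wedge^m(V/H)$, so they are proportional, and
 $\frakL\alpha$ is a nonzero multiple of $\alpha'$.
 Next, $\Omega(e\wedge\beta)$ and $\langle e,\beta\rangle$ both equal the coefficient of
 $f_1\wedge\dotsb\wedge f_m$ in $\beta$, so $\frakL e=e$ by~\eqref{Eq:L}.
\end{proof}

\subsection{Automorphisms that preserve fibers}

The following is~\cite[Thm.~1.6]{HSZ}, stated without the assumption that $\varphi$ has finite order.

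\begin{theorem}\label{Th:main}
 Suppose that $Z$ is a linear subspace of $\wedge^mV$ such that $\PP(Z)\cap\Gr_mV=\emptyset$, and that
 $\varphi\neq\mathrm{id}$ is an automorphism of\/ $\Gr_mV$ preserving the fibers of $\pi_Z$.
 Then $\dim V=2m$, and there is a symplectic form on $V$ whose Lagrangian involution $\frakL$ induces
 $\varphi$.
 Moreover, the $(-1)$-eigenspace of $\frakL$ on $\wedge^mV$ lies in $Z$.
\end{theorem}

We first dispose of linear automorphisms.

\begin{lemma}\label{L:linear}
 If $g\in\GL(V)$ and $H\mapsto gH$ preserves the fibers of $\pi_Z$, then $g$ is a scalar.
\end{lemma}

\begin{proof}
 Triangularizing $g$ gives an $(m{-}1)$-plane $A$ with $gA=A$.
 If an $m$-plane $H$ contains $A$, then so does $gH$, and thus $gH=H$ by Lemma~\ref{L:adjacent}.

 Given a nonzero $v\in V$, choose an $(m{+}1)$-plane $B$ containing $A$ and $v$.
 It is a sum of $m$-planes containing $A$, so $gB=B$.
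 If an $m$-plane $H$ lies in $B$, then so does $gH$, and again $gH=H$ by Lemma~\ref{L:adjacent}.
 The line $\CC v$ is an intersection of such hyperplanes of $B$, so $g$ preserves it.
 Every nonzero vector is therefore an eigenvector, and $g$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:main}$]
 As $\varphi\neq\mathrm{id}$, Proposition~\ref{P:Chow} and Lemma~\ref{L:linear} show that $n=2m$ and that
 $\varphi(H)=H^b$ for a nondegenerate bilinear form $b$.
 Define $g\in\GL(V)$ by $b(gu,v)=b(v,u)$.
 Then $gH\subset(H^b)^b$, and comparing dimensions gives $\varphi^2(H)=gH$.
 Since $\varphi^2$ preserves the fibers of $\pi_Z$, Lemma~\ref{L:linear} shows that $g$ is a scalar $\lambda$.
 Using $b(v,u)=\lambda b(u,v)$ twice gives $\lambda^2=1$, so $b$ is symmetric or alternating.

 Suppose that $b$ is symmetric.
 Take an orthonormal basis $u_1,\dotsc,u_m,v_1,\dotsc,v_m$ and set
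 $A:=\Span\{u_j+\sqrt{-1}\,v_j\mid 1\leq j<m\}$.
 This $(m{-}1)$-plane is orthogonal to itself, to $u_m$, and to $v_m$, so
\[
    \varphi(A+\CC u_m)\ =\ A+\CC v_m\,.
\]
 These are adjacent planes in one fiber, contrary to Lemma~\ref{L:adjacent}.

 Thus $b$ is a symplectic form, and its Lagrangian involution $\frakL$ induces $\varphi$, by
 Lemma~\ref{L:Lagrangian}.
 As $\pi_Z\circ\varphi=\pi_Z$, Lemma~\ref{L:scalar} gives $q\circ\frakL=cq$, and $c=1$ because $\frakL e=e$ and
 $q(e)\neq0$.
 If $\frakL\alpha=-\alpha$, then $q(\alpha)=q(\frakL\alpha)=-q(\alpha)$, and so $\alpha\in Z$.
\end{proof}

\section{Generalized Wronski maps of even degree}\label{S:degree}

A linear projection of a projective variety from a center disjoint from it is a finite
morphism~\cite[Ch.~I, \S5.3]{Shaf}.
The \demph{degree} of $\pi_Z$ is the number of points over a general point of its image $Y$, which equals the
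degree of the field extension $\CC(Y)\subset\CC(\Gr_mV)$.
We continue to assume that $\PP(Z)\cap\Gr_mV=\emptyset$.

\begin{corollary}[{\cite[Cor.~1.5]{HSZ}}]
 Let $V$ be symplectic of dimension $2m$ with $m\geq2$.
 If the $(-1)$-eigenspace of $\frakL$ lies in $Z$, then $\frakL$ preserves the fibers of $\pi_Z$, and the
 degree of $\pi_Z$ is even.
\end{corollary}

\begin{proof}
 Since $(H^\omega)^\omega=H$, Lemma~\ref{L:scalar}, applied with the zero subspace in place of $Z$, shows that
 $\frakL^2$ is a scalar.
 It fixes $e$, so it is the identity.
 Hence $\alpha-\frakL\alpha$ lies in the $(-1)$-eigenspace for every $\alpha$, and $q\circ\frakL=q$.
 An $m$-plane containing $e_1$ and $f_1$ is not fixed by $\frakL$, so the fixed planes form a subvariety of
 dimension less than $\dim\Gr_mV=\dim Y$.
 A general fiber avoids this subvariety and is thus a union of orbits of size two.
\end{proof}

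\begin{corollary}[{\cite[Cor.~1.8]{HSZ}}]
 If $\pi_Z$ has degree $2$, then $\dim V=2m$, and $V$ has a symplectic form whose Lagrangian involution
 preserves the fibers of $\pi_Z$ and has its $(-1)$-eigenspace in $Z$.
\end{corollary}

\begin{proof}
 As $\Gr_mV$ is smooth and $\pi_Z$ is finite, $\Gr_mV$ is the normalization of $Y$ in the field $\CC(\Gr_mV)$.
 The non-trivial automorphism of this quadratic extension of $\CC(Y)$ preserves the integral closure of the
 coordinate ring of each affine open subset of $Y$.
 It therefore defines an automorphism $\varphi\neq\mathrm{id}$ of $\Gr_mV$ with $\pi_Z\circ\varphi=\pi_Z$, and
 Theorem~\ref{Th:main} applies.
\end{proof}

\end{document}
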